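# A short proof of the quadratic-time 4-approximation for tree embedding with outliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sidiropoulos and Wang showed that, given an $n$-point metric, one can delete at most four times the minimum possible number of points and embed the rest isometrically into a tree, in time $O(n^2)$. We give a one-page proof from first principles. The algorithm decides each insertion by two scans of the retained points, without consulting a tree. We also give short, self-contained proofs of their companion theorems for ultrametrics and for $\mathbb R^d$.

## 1. Introduction

Let $(X,\rho)$ be an $n$-point metric space, given by its distance matrix. We write $xy$ for $\rho(x,y)$. Arithmetic operations and comparisons have unit cost.

A tree $T$ with nonnegative edge lengths *realizes* $S\subseteq X$ if $S\subseteq V(T)$ and its path metric satisfies $d_T(x,y)=xy$ for all $x,y\in S$. Edges of length zero can be contracted at the end. Let $\mathrm{OPT}$ be the least size of a set $K\subseteq X$ such that some tree realizes $X\setminus K$.

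Our subject is the main technical theorem of Sidiropoulos and Wang [1, §3.2]. The conference version of their paper, with D. Wang, is [2].

**Theorem 1.** *There is a deterministic $O(n^2)$-time algorithm that finds a set $K\subseteq X$ with $|K|\le 4\,\mathrm{OPT}$, together with a tree realizing $X\setminus K$.*

### Previous work

Deleting disjoint quadruples that violate Buneman's four-point condition [3] gives the factor 4 in time $O(n^4)$. The content of Theorem 1 is the running time, which is linear in the input size.

The proof in [1] inserts points one at a time. In $O(n)$ time it either extends the current tree or finds a violating quadruple. It proceeds in four stages:

1. It defines an orientation of each path from a retained point to the new point's nearest neighbour.
2. It merges these into a partial orientation of the tree, using a masking procedure.
3. It proves that this orientation has a sink, and tries to attach the new point there.
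4. If that fails, it extracts one of three possible quadruples by a nested case analysis, using a record of which vertex oriented each edge.

I know of no simpler published proof of the quadratic bound. All comparisons here refer to the text of [1].

The same paper gives a 3-approximation for ultrametrics in time $O(n^2)$. For $\mathbb R^d$ it gives a 2-approximation in time $O(n^{d+3})$, along with a version allowing additive error. Later, Fan [4] obtained the factor $5/2$ for ultrametrics in time $O(n^5)$. Bentert et al. [5] obtained a randomized 2-approximation for $\mathbb R^d$ in time $2^d n^{O(1)}$.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. We keep the outer loop of [1] and replace all four stages by one observation:

> To insert $x$, take any retained point $r$, and a retained point $u$ minimizing $xu-ru$. If $x$ cannot be inserted, then a violating quadruple of the form $(x,r,u,w)$ exists.

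Only $w$ remains to be searched for. The proof uses one identity about trees and no external result. In particular, it does not assume Buneman's theorem, which comes out as a by-product.

The ingredients have classical roots. Building a tree by successive insertions goes back to Waterman, Smith, Singh and Beyer [6]. Our $u$ maximizes the Gromov product $(xr+ur-xu)/2$. This quantity, also known through the Farris transform, is the standard link between tree metrics and ultrametrics [7, 8]. The point here is that this choice of $u$ also locates an obstruction when there is one.

Section 3 records a 3-approximation for trees that follows at once, and treats ultrametrics. Section 4 proves both Euclidean algorithmic theorems of [1] by one elementary argument. Neither section is needed for Theorem 1. We do not revisit the hardness results of [1], or its additive-error results for ultrametrics and trees, whose arguments are already short.

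## 2. Proof of Theorem 1

**Lemma 2.** *Let $x,r,u,w$ be vertices of a tree with path metric $d_T$. Let $p$ be the vertex where the path from $x$ first meets the path between $r$ and $u$. Then*

$$
d_T(x,p)+d_T(p,w)+d_T(r,u)=\max\{d_T(x,u)+d_T(r,w),\ d_T(x,r)+d_T(u,w)\}. \tag{1}
$$

*Proof.* The vertex $p$ lies between any two of $x,r,u$. So the left side equals both

$$
d_T(x,u)+\big[d_T(r,p)+d_T(p,w)\big]\quad\text{and}\quad d_T(x,r)+\big[d_T(u,p)+d_T(p,w)\big].
$$

The brackets are at least $d_T(r,w)$ and $d_T(u,w)$, respectively. The paths from $w$ to $r$ and from $w$ to $u$ together cover the path between $r$ and $u$. Hence one of them contains $p$, and the corresponding inequality is an equality. ∎

Call a quadruple $(x,r,u,w)$ of points of $X$ *bad* if one of the three sums

$$
A=xw+ru,\qquad B=xu+rw,\qquad C=xr+uw
$$

is strictly larger than the other two. No tree realizes a bad quadruple. Indeed, (1) and the triangle inequality give $A\le\max\{B,C\}$, and permuting the points gives the analogous bounds on $B$ and $C$.

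**Algorithm.** Start with $S=\emptyset$ and process each $x\in X$ in turn. If $S$ is empty, add $x$ to it. Otherwise:

1. Take any $r\in S$, and choose $u\in S$ minimizing $xu-ru$. We allow $u=r$.
2. For every $w\in S$, test whether
$$
xw+ru=\max\{xu+rw,\ xr+uw\}. \tag{2}
$$
3. If every $w$ passes, add $x$ to $S$. Otherwise, take one failing $w$, discard $x$, and delete $r,u,w$ from $S$.

Return $K=X\setminus S$.

**A failed test gives a bad quadruple.** The choice of $u$ gives $xu-ru\le xw-rw$, that is, $B\le A$. Failure means $A\ne\max\{B,C\}$. So either $A>\max\{B,C\}$ or $C>A\ge B$. In both cases the quadruple is bad.

Thus $K$ is a union of disjoint bad quadruples. Every feasible deletion set meets each of them, so $|K|\le4\,\mathrm{OPT}$.

**If all tests pass, the tree extends.** We show by induction that some tree $T$ realizes $S$. When $x$ is added to an empty $S$, take the one-vertex tree. When points are deleted, keep the same tree.

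Now suppose that (2) holds for all $w\in S$. Let $p$ be a point on the path from $r$ to $u$ at distance $(xr+ru-xu)/2$ from $r$, subdividing an edge if necessary. Attach $x$ to $p$ by a new edge of length $(xr+xu-ru)/2$. By the triangle inequality, the first number lies in $[0,ru]$ and the second is nonnegative.

By construction, $d_T(x,r)=xr$ and $d_T(x,u)=xu$, and distances within $S$ are unchanged. For each $w\in S$, the path from $x$ to $w$ passes through $p$. So (1) and then (2) give

$$
d_T(x,w)+ru=\max\{xu+rw,\ xr+uw\}=xw+ru.
$$

Hence the new tree realizes $S\cup\{x\}$.

**Running time.** Each point costs two scans of $S$, so $K$ is found in time $O(n^2)$. Each insertion adds at most two vertices to $T$. So $T$ has at most $2n$ vertices, and each $p$ is found by an $O(n)$-time traversal. The tree is therefore also built in time $O(n^2)$. This proves Theorem 1. ∎

If $X$ has no bad quadruple, the algorithm deletes nothing and builds a tree realizing $X$. This is Buneman's theorem. In particular, our definition of $\mathrm{OPT}$ agrees with that of [1], where tree metrics are defined by the four-point condition.

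## 3. Two variants

Because $r$ is arbitrary, we can keep it fixed throughout.

**Corollary 3.** *For trees, a feasible deletion set of size at most $3\,\mathrm{OPT}$ can be found deterministically in time $O(n^3)$, or with probability at least $2/3$ in time $O(n^2)$.*

*Proof.* The points of a bad quadruple are distinct. Indeed, for a quadruple $(a,a,b,c)$ the three sums are $bc$, $ab+ac$ and $ab+ac$, and $bc\le ab+ac$.

Fix $r$, start from $S=\{r\}$, and run the algorithm on the other points using this $r$. On failure, remove only $x,u,w$. As before, some tree realizes the final set $S$.

Let $K^*$ be an optimal deletion set. If $r\notin K^*$, then $K^*$ meets each of the disjoint removed triples, so at most $3\,\mathrm{OPT}$ points are removed. Since $K^*\ne X$, trying every $r$ gives the deterministic claim.

For the randomized claim, choose $r$ uniformly. If $\mathrm{OPT}\le n/3$, then $r\notin K^*$ with probability at least $2/3$. Otherwise every deletion set has size less than $3\,\mathrm{OPT}$. ∎

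A metric is an *ultrametric* if $xy\le\max\{xz,zy\}$ for all $x,y,z$. Equivalently, no triangle has a unique longest side. Dropping $r$ from our test gives the nearest-neighbour argument of [1, §3.1]. We include it for completeness, and because the condition printed there as $xw=uw$ needs the maximum used below.

**Theorem 4** ([1]). *Minimum outlier deletion to an ultrametric has a 3-approximation running in time $O(n^2)$.*

*Proof.* Maintain an ultrametric subset $S$. To insert $x$ into a nonempty $S$, choose $u\in S$ nearest to $x$. Test whether $xw=\max\{xu,uw\}$ for all $w\in S$.

If some $w$ fails, then, since $xw\ge xu$, the triangle $x,u,w$ has a unique longest side. Remove its three points. Every feasible deletion set meets each of these disjoint triangles.

If every $w$ passes, add $x$. The set remains ultrametric, because for all $v,w\in S$,

$$
vw\le\max\{uv,uw\}\le\max\{xv,xw\},\qquad xw\le\max\{xu,uv,vw\}=\max\{xv,vw\}.
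$$

Each insertion takes $O(n)$ time. ∎

## 4. Euclidean space

A map $f:S\to\mathbb R^d$ has *error at most* $\tau$ if $\big|\,\|f(x)-f(y)\|-xy\,\big|\le\tau$ for all $x,y\in S$. Let $\Delta$ be the diameter of $X$. Let $k_\varepsilon$ be the least number of points whose deletion leaves a set admitting a map into $\mathbb R^d$ with error at most $\varepsilon\Delta$. In this section square roots also have unit cost.

**Theorem 5.** *Given $d\ge1$ and $\varepsilon\ge0$, one can find in time $O(d\,n^{d+3})$ a set $K$ with $|K|\le2k_\varepsilon$, and a map $X\setminus K\to\mathbb R^d$ with error at most $\tau=8\cdot10^{d/2}\sqrt\varepsilon\,\Delta$.*

The case $\varepsilon=0$ is the isometric 2-approximation of [1], proved there using the Menger–Blumenthal characterization of Euclidean metrics. The case $\varepsilon>0$ is their bi-criteria theorem. Its proof there uses a stability theorem for near-isometries, together with a grid search or real algebraic geometry.

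We keep their plan of guessing anchor points and then covering the conflicting pairs. We replace the other tools by the standard pivoted Cholesky factorization (see [9]). The running time does not depend on $\varepsilon$.

*Proof.* Assume $n\ge2$ and scale so that $\Delta=1$. Assume also $\varepsilon\le1$, since otherwise a constant map works.

**Algorithm.** For each sequence $(o,a_1,\dots,a_j)$ of points with $0\le j\le d$, define

$$
G_0(x,y)=\tfrac12\big((ox)^2+(oy)^2-(xy)^2\big),
$$

and, for $1\le i\le j$,

$$
f_i(x)=\frac{G_{i-1}(x,a_i)}{\sqrt{G_{i-1}(a_i,a_i)}},\qquad G_i(x,y)=G_{i-1}(x,y)-f_i(x)f_i(y).
$$

Skip the sequence if some $G_{i-1}(a_i,a_i)\le0$. Otherwise put $f=(f_1,\dots,f_j,0,\dots,0):X\to\mathbb R^d$. Scan all pairs of points. Whenever both points are still present and $f$ has error greater than $\tau$ on the pair, delete both.

Return the smallest deletion set over all sequences, together with its map $f$. There are at most $2n^{d+1}$ sequences, and each costs $O(dn^2)$. The error bound holds by construction.

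**Analysis.** Let $Z\ne\emptyset$ be the set retained by an optimal solution, and let $\varphi:Z\to\mathbb R^d$ have error at most $\varepsilon$. It suffices to exhibit a sequence whose map $f$ has error at most $\tau$ on $Z$. Each of its disjoint deleted pairs then meets $X\setminus Z$, so at most $2k_\varepsilon$ points are deleted.

We build the sequence while maintaining vectors $v_x$, for $x\in Z$, that lie in a subspace of dimension at most $d-i$ and satisfy

$$
|G_i(x,y)-\langle v_x,v_y\rangle|\le\delta_i:=5\cdot10^i\varepsilon\qquad(x,y\in Z). \tag{3}
$$

To start, take any $o\in Z$ and set $v_x=\varphi(x)-\varphi(o)$. The map $\varphi$ changes each squared distance by at most $\varepsilon(2+\varepsilon)\le3\varepsilon$. By the law of cosines, (3) holds for $i=0$.

Given (3), write $\delta=\delta_i$ and choose $a\in Z$ maximizing $\|v_a\|$. If $\|v_a\|^2\le2\delta$, stop and put $j=i$. This happens at the latest when $i=d$, since all the vectors are then zero.

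Otherwise $g:=G_i(a,a)>\delta\ge0$, and we set $a_{i+1}=a$. Write $v_x=t_xv_a+v'_x$ with $v'_x\perp v_a$. The choice of $a$ gives $|t_x|\le1$. Put $e_x=G_i(x,a)-t_xg$. Since $\langle v_x,v_a\rangle=t_x\|v_a\|^2$, (3) gives $|e_x|\le2\delta$. Expanding

$$
G_{i+1}(x,y)=G_i(x,y)-(t_xg+e_x)(t_yg+e_y)/g
$$

yields

$$
G_{i+1}(x,y)-\langle v'_x,v'_y\rangle=\big(G_i(x,y)-\langle v_x,v_y\rangle\big)-t_xt_y\big(g-\|v_a\|^2\big)-t_xe_y-t_ye_x-\frac{e_xe_y}{g}.
$$

The right side has absolute value at most $\delta+\delta+2\delta+2\delta+4\delta=10\delta$. So the vectors $v'_x$, which span one dimension fewer, satisfy (3) for $i+1$.

When we stop, (3) and Cauchy–Schwarz give $|G_j|\le3\delta_j$ on $Z\times Z$. By the definitions of $G_j$ and $f$, for all $x,y\in Z$,

$$
\big|(xy)^2-\|f(x)-f(y)\|^2\big|=\big|G_j(x,x)+G_j(y,y)-2G_j(x,y)\big|\le12\delta_j\le\tau^2.
$$

Finally, $|s-t|^2\le|s^2-t^2|$ for $s,t\ge0$. Hence $f$ has error at most $\tau$ on $Z$. ∎

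## References

1. A. Sidiropoulos and Y. Wang. Metric embeddings with outliers. arXiv:1508.03600, 2015.
2. A. Sidiropoulos, D. Wang and Y. Wang. Metric embeddings with outliers. *Proc. SODA 2017*, 670–689.
3. P. Buneman. A note on the metric properties of trees. *J. Combin. Theory Ser. B* 17 (1974), 48–50.
4. C. Fan. A 5/2-approximation for weighted ultrametric embedding with outliers. arXiv:2609.35235, 2026.
5. M. Bentert, F. V. Fomin, P. A. Golovach, M. S. Ramanujan and S. Saurabh. When distances lie: Euclidean embeddings in the presence of outliers and distance violations. *Proc. SoCG 2025*, 15:1–15:16. arXiv:2503.19093.
6. M. S. Waterman, T. F. Smith, M. Singh and W. A. Beyer. Additive evolutionary trees. *J. Theoret. Biol.* 64 (1977), 199–213.
7. A. Dress, K. T. Huber and V. Moulton. Some uses of the Farris transform in mathematics and phylogenetics: a review. *Ann. Comb.* 11 (2007), 1–37.
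8. R. Agarwala, V. Bafna, M. Farach, M. Paterson and M. Thorup. On the approximability of numerical taxonomy (fitting distances by tree metrics). *SIAM J. Comput.* 28 (1999), 1073–1085.
9. N. J. Higham. *Accuracy and Stability of Numerical Algorithms*, 2nd ed., Chapter 10. SIAM, 2002.
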